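\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\qq}{\mathfrak q}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\ii}{\mathrm i}
\newcommand{\sG}{\mathsf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The arctic curve of $q$-weighted Aztec rectangles]{The arctic curve of $q$-weighted Aztec rectangles with defects: proof, completion and fluctuations}
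\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Guitter used the non-rigorous Tangent Method to predict the arctic curve of domino tilings of Aztec rectangles with boundary defects, a step weight $\gamma$ and an area weight $q=\qq^{1/n}$. We prove their prediction for all $\gamma>0$, all $\qq\ne1$ and every limiting distribution of defects, and we find the geodesic arcs by which their curve must in general be completed. We also obtain the limit shape and show that the frozen regions are exactly frozen with exponentially high probability. Along the predicted curve, inner arcs included, the fluctuations converge to the Airy line ensemble, and at the cusps to the Pearcey point process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large random tiling often splits into frozen regions, each paved with one kind of tile, and a liquid region where all kinds coexist. The interface is called the arctic curve, after the circle found in the Aztec diamond by Jockusch, Propp and Shor \cite{JPS}. Johansson \cite{Joh} showed that this interface fluctuates on the scale $n^{1/3}$ according to the Airy process.

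The Tangent Method of Colomo and Sportiello \cite{CS} predicts arctic curves as envelopes of the trajectories of a displaced path. Di Francesco and Guitter \cite{DFG} applied it to Aztec rectangles with defects along one side, with a weight $\gamma$ for one kind of domino and an area weight $q=\qq^{1/n}$. Their main result \cite[Theorem 5.4]{DFG} is an explicit parametric curve. Its derivation assumes the tangency principle and produces one arc, the others being obtained by extending the range of the parameter. The principle has been justified for the ice model in \cite{Agg} and analysed in general terms in \cite{DGR}.

Rigorous results are available when one ingredient of this model is removed. For $q=1$, Bufetov and Knizel \cite{BK} found the limit shape. Without defects the model is a Schur process, for which we refer to \cite{LV}. For $\gamma=0$ it reduces to lozenge tilings. These were studied at $q=1$ by Petrov \cite{Pet} and by Duse and Metcalfe \cite{DM1,DM2}, and with area weights by Gorin and Huang \cite{GH} and by Huang, Xu and Xu \cite{HXX}.

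Here we treat the full model, for all $\gamma>0$ and $\qq\ne1$, with no regularity assumption on the limiting distribution of defects. There are three results.
\begin{itemize}
\item The limit shape is explicit, and the boundary of its liquid region is the curve of \cite{DFG} together with an explicit family of geodesic arcs (Theorem \ref{thm:arctic}). This family is empty in all the examples of \cite{DFG}, but not in general.
\item Outside this boundary the tiling is exactly frozen with probability $1-e^{-\kappa n}$ (Theorem \ref{thm:frozen}). The hypothesis is that the relevant part of the lower side has no stray defect or stray starting point, and it cannot be dropped.
\item Under the same hypothesis, the interface converges to the Airy line ensemble along every arc of the curve of \cite{DFG} (Theorem \ref{thm:ALE}). At the cusps a row converges to the Pearcey point process (Theorem \ref{thm:row}).
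\end{itemize}

The plan is the following. Section \ref{sec:model} rewrites the model as a Markov chain with two commuting kinds of steps. Section \ref{sec:liquid} derives the limit shape from a second moment identity for characteristic polynomials, and identifies the arctic curve. Section \ref{sec:frozen} proves freezing by means of positive supermartingales that travel along the geodesics. Section \ref{sec:fluct} deals with fluctuations. Examples are given in Section \ref{sec:ex}, and Section \ref{sec:disc} compares our results with earlier ones and says what remains open.

\section{Weighted Aztec rectangles as a Markov chain}\label{sec:model}

\subsection{The model}
Fix integers $0=a_0<a_1<\dots<a_n=m$. The other integers of $[0,m]$ are the defects. By \cite[Section 2]{DFG}, the tilings are in bijection with the families of $n+1$ vertex-disjoint paths joining $(a_i,0)$ to $(0,i)$. The steps are horizontal $(-1,0)$, vertical $(0,1)$ or diagonal $(-1,1)$. When they start at abscissa $z$ their weights are $1$, $q^{2z}$ and $\gamma q^{2z-1}$. They represent three kinds of dominos, and the fourth kind carries no path. We draw a family with probability proportional to its weight.

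A \emph{configuration} is a finite set $u=\{u_1<\dots<u_M\}\subset\Z$. Its elements are \emph{particles}, the other integers are \emph{holes}, and $|u|=\sum u_i$. Let $u^r$ and $v^r$ be the sets of abscissas at which the paths reach and leave height $r$. The constraints on the family are exactly $u^0=a$ and
\[
u^r_i<v^r_i\le u^r_{i+1},\qquad v_i^r-u_i^{r+1}\in\{0,1\}\qquad(1\le i\le n-r).
\]
With $Q=q^2$ and $\beta=\gamma/q$, its weight is
\begin{equation}\label{weight}
\prod_{r=0}^{n-1}Q^{|v^r|}\beta^{|v^r|-|u^{r+1}|}.
\end{equation}

\subsection{Scaling limit and geodesics}
Fix $\gamma>0$ and a positive $\qq\neq1$, and let $q=\qq^{1/n}$. The reflection $(u,v)\mapsto(m-u,m+1-v)$ preserves the constraints and changes $(q,\gamma)$ into $(1/q,1/\gamma)$. The predicted curve has the same symmetry \cite[Section 7.2]{DFG}. We therefore take $\qq>1$, and put
\[
c=2\log\qq,\qquad h=c/n,\qquad Q=e^h,\qquad X=e^{cx},\qquad Y=e^{cy},\qquad Y'=e^{cy'} .
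\]
Our only standing assumption is that $m/n\to\mu<\infty$ and that $\frac1n\sum\delta_{a_i/n}$ converges weakly. The limit has a density $\rho_0$ with $0\le\rho_0\le1$.

For a nonzero compactly supported density $0\le\rho\le1$, set
\[
\xx_\rho(t)=\exp\Big(-c\int\frac{t\,\rho(x)\,dx}{t-e^{cx}}\Big).
\]
In the upper half-plane $\HH$, the function $\frac1\pi\arg\xx_\rho$ is the Poisson integral of $X\mapsto\rho(x)$, extended by $0$ to $X\le0$. So $\xx_\rho$ maps $\HH$ into $\HH$ and determines $\rho$. We identify a configuration $u$ with the indicator of $\bigcup_i[u_i/n,(u_i+1)/n]$. Then
\[
\xx_u(t)=P_u(t/Q)/P_u(t),\qquad P_u(t)=\prod_i(t-Q^{u_i}).
\]
The function $\xx=\xx_{\rho_0}$ is that of \cite{DFG}. On $(-\infty,0]$ it increases from $e^{-c}$ to $1$.

\begin{defn}
A real number $t$ is \emph{regular} if $\xx$ extends from $\HH$ to a meromorphic function near $t$ that is real on the real axis, and \emph{singular} otherwise. It is \emph{clean} if $t\le0$, or if $\frac1c\log t$ has a neighbourhood $O$ such that, for large $n$, the set $nO\cap\Z$ is always disjoint from $a$ or always contained in $a$.
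\end{defn}

The clean points form an open set. Near a clean point, $\xx$ is analytic and nonzero, $\xx'>0$ on the real axis, and $\xx_a\to\xx$ uniformly. In \cite{DFG} one has $a_i=\lfloor n\alpha(i/n)\rfloor$ for a fixed function $\alpha$. If $\alpha$ takes its values in the support of $\rho_0$, then every regular $t$ with $\xx(t)\ne0,\infty$ is clean.

For $\yy=(y,y')\in[0,1]^2$ define
\[
\phi_\yy(\zeta)=\frac{(1-\zeta)(1+\gamma Y'\zeta)}{(1-Y\zeta)(1+\gamma\zeta)},\qquad H_\yy(t)=\frac{t}{\phi_\yy(\xx(t))}.
\]
Let $H^{(n)}_\yy$ be the same function with $\xx_a$ in place of $\xx$. A single subscript $y$ stands for $(y,y)$. The equation $X=H_y(t)$ is the equation \cite[(5.2)]{DFG} of the geodesic with parameter $t$, and \cite[Theorem 5.4]{DFG} is the closed form of the solution with $X>0$ of the envelope equations
\begin{equation}\label{envelope}
H_y(t)=X,\qquad H_y'(t)=0 .
\end{equation}

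We shall use two elementary facts.

\smallskip\noindent(M1) For $\zeta\in\HH$, $\arg\phi_\yy(\zeta)$ is the total angle under which $\zeta$ sees the segments $[1/Y,1]$ and $[-1/\gamma,-1/(\gamma Y')]$. It lies in $[0,\pi)$ and increases strictly with $y$ and $y'$.

\smallskip\noindent(M2) Let $t$ be regular. If $t>0$, the condition $0<H_\yy(t)<\infty$ persists when $y$ and $y'$ decrease. If $t\le0$, it is equivalent to $Y\xx(t)>1$. Where it holds, $\partial_t\log H_\yy$ decreases strictly with $y$ and $y'$, since its derivatives in $Y$ and $Y'$ are $-\xx'/(1-Y\xx)^2$ and $-\gamma\xx'/(1+\gamma Y'\xx)^2$.

\subsection{Two elementary steps}
Let $\Delta(u)=\prod_{i<j}(Q^{u_j}-Q^{u_i})$. From a configuration $u$ with $M\ge2$ particles we define two random steps $u\to u'$, which are $q$-analogues of those in \cite{BK}.
\begin{itemize}
\item The step $\sG$ picks $u'$ with $u_i<u_i'\le u_{i+1}$ for $i<M$, with weight $Q^{|u'|}\Delta(u')$.
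\item The step $\sB_b$ picks $u'$ with $u_i-u_i'\in\{0,1\}$, with weight $b^{|u|-|u'|}\Delta(u')$.
\end{itemize}
For functions $f_k$ on $\Z$ write $\langle f_1,\dots,f_M\rangle_u=\det[f_k(u_i)]/\Delta(u)$. Summing the determinant row by row gives, for $\sG$ and $\sB_b$ respectively,
\begin{align}
\E\langle f_1,\dots,f_{M-1}\rangle_{u'}&=\prod_{k=1}^{M-1}(1-Q^{-k})\ \langle1,F_1,\dots,F_{M-1}\rangle_u,\label{detG}\\
\E\langle f_1,\dots,f_M\rangle_{u'}&=\prod_{k=0}^{M-1}(1+bQ^{-k})^{-1}\ \langle\tilde f_1,\dots,\tilde f_M\rangle_u,\label{detB}
\end{align}
where $F_k(z)-F_k(z-1)=Q^zf_k(z)$ and $\tilde f_k(z)=f_k(z)+bf_k(z-1)$. The constants come from the case $f_k=Q^{(k-1)z}$, which shows that the total weight of either step is a constant times $\Delta(u)$. The transition probabilities of the chain $\sG,\sB_\beta,\sG,\sB_\beta,\dots$ started at $a$ therefore multiply to a constant times \eqref{weight}. So this chain is $u^0,v^0,u^1,\dots$.

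Let $R_u(z)$ be the residue of $1/P_u$ at $Q^z$. Define linear operators on polynomials by $\cD_\sG t^k=(1-Q^{-k})t^{k-1}$ and $\cD_\sB t^k=t^k/(1+bQ^{-k})$.

\begin{lemma}\label{lem:step}
Applying $\sG$ and then $\sB_b$ gives the same law as applying $\sB_{Qb}$ and then $\sG$. For $\sG$,
\begin{equation}\label{stepG}
\E P_{u'}(t)=\frac{P_u(t)-P_u(t/Q)}{(1-Q^{-M})\,t},\qquad \E R_{u'}(z)=(1-Q^{1-M})Q^z\sum_{z'\ge z}R_u(z').
\end{equation}
For $\sB_b$,
\begin{equation}\label{stepB}
\E[P_{u'}(t)+bP_{u'}(t/Q)]=(1+bQ^{-M})P_u(t),\qquad\E R_{u'}(z)=\frac{R_u(z)+bR_u(z+1)}{1+bQ^{1-M}}.
\end{equation}
For either step, $\E[(t-t')P_{u'}(t)P_{u'}(t')]$ is, up to a constant independent of $u$, the result of applying the corresponding operator $\cD$ to $(t-t')P_u(t)P_u(t')$ in both variables.
\end{lemma}

\begin{proof}
Write $\langle k_1,k_2,\dots\rangle$ for the bracket of the functions $Q^{k_iz}$, $k_i\ge0$. Up to constants, \eqref{detB} multiplies it by $\prod(1+bQ^{-k_i})$, and \eqref{detG} turns it into $\prod(1-Q^{-k_i-1})^{-1}\langle0,k_1+1,k_2+1,\dots\rangle$. The two compositions thus give the same expectation to all these brackets. They are the Schur polynomials in the $Q^{u_i}$, so they determine the law.

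Expand the Vandermonde determinants in $(Q^{u},t)$ and in $(Q^u,t',t)$. The coefficients of $t^k$ in $P_u(t)$, and of $t^kt'^l$ in $(t-t')P_u(t)P_u(t')$, are up to sign the brackets that omit the exponent $k$, respectively $k$ and $l$. This gives the statements on $P$. Those on $R$ follow from $R_u(z)=\langle 1,Q^{\cdot},\dots,Q^{(M-2)\cdot},\delta_z\rangle_u$.
\end{proof}

For $0\le g,l\le n$, let $u^{g,l}$ be obtained from $a$ by $g$ steps $\sG$ and $l$ steps $\sB$. The $k$-th step $\sB$ has parameter $b=\beta Q^{k-g'}$ if $g'$ steps $\sG$ precede it. By Lemma \ref{lem:step}, the law of $u^{g,l}$ does not depend on the order of the steps. In law, $u^r=u^{r,r}$ and $v^r=u^{r+1,r}$.

\section{Limit shape and arctic curve I: the liquid region}\label{sec:liquid}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
Let $u=u^{g,l}$ and $p=\E P_u$. For every compact $K\subset\HH$ there is $C$ such that, for all $\lambda\ge1$, with probability at least $1-e^{-\lambda}$ we have $|\log(P_u/p)|\le C(\lambda+\log n)$ on $K$.
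\end{lemma}

\begin{proof}
Let $\cD$ be the composition of the operators attached to the steps. Then $p$ is the monic multiple of $\cD P_a$. Let $p_1$ be the monic multiple of $\cD(tP_a)$. Lemma \ref{lem:step} and a comparison of leading terms give
\[
(t-t')\,\E[P_u(t)P_u(t')]=p_1(t)p(t')-p(t)p_1(t').
\]
Taking $t'=\bar t$ shows that $p$ has only real zeros and that $p_1/p$ maps $\HH$ into $\HH$. Hence $p_1/p=t-A-\sum m_i/(t-t_i)$ with $m_i\ge0$. All possible $Q^{u_i}$ lie in a fixed compact interval $\mathcal I$, and so do the zeros $t_i$ of $p$. For $f=P_u/p$ we get
\[
\E[f(t)f(t')]=1+\sum_i\frac{m_i}{(t-t_i)(t'-t_i)} .
\]
The coefficient of $1/(tt')$ at infinity gives $\sum m_i=\operatorname{Var}(\sum Q^{u_i})=O(n^2)$.

Apply Markov's inequality to the integral of $|f|^2$ over a contour close to $\mathcal I$, and then Cauchy's formula. With probability at least $1-e^{-\lambda}$, $|f|\le Cne^{\lambda/2}$ outside a slightly larger contour, which still has $K$ in its exterior. There $\log f$ is analytic and vanishes at infinity, so the Borel--Carath\'eodory inequality applies.
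\end{proof}

\subsection{Transport along the geodesics}
We call two densities \emph{$\eps$-close} if their distribution functions differ by at most $\eps$.

\begin{prop}\label{prop:LLN}
Let $\yy\in[0,1)\times[0,1]$ and $\Omega=\{t\in\HH:H_\yy(t)\in\HH\}$.

{\rm(i)} $H_\yy$ maps $\Omega$ conformally onto $\HH$. If $\omega$ is its inverse, then $\xx_\yy:=Y\,\xx\circ\omega$ equals $\xx_{\rho_\yy}$ for a density $\rho_\yy$ of mass $1-y$, which is weakly continuous in $\yy$.

{\rm(ii)} Let $(g/n,l/n)\to\yy$, let $K\subset\Omega$ be compact and let $\lambda\ge1$. For large $n$, with probability at least $1-e^{-\lambda}$,
\[
\Big|\log\frac{\xx_{u^{g,l}}\big(H^{(n)}_{g/n,l/n}(t)\big)}{Q^g\,\xx_a(t)}\Big|\le C\,\frac{\lambda+\log n}{n}\qquad(t\in K).
\]

{\rm(iii)} For every $\eps>0$ there is $\kappa>0$ such that, for large $n$ and all $g<n$, $l\le n$, the configuration $u^{g,l}$ is $\eps$-close to $\rho_{g/n,l/n}$ with probability at least $1-e^{-\kappa n}$.

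{\rm(iv)} For $s\in\HH$, the potential $U_\yy(s)=\int\log|s-e^{cx}|\,\rho_\yy(x)dx$ satisfies
\[
\partial_yU_\yy=\log\frac{|1-\xx_\yy(s)|}{|s|(1-Ye^{-c})},\qquad
\partial_{y'}U_\yy=\log\frac{1+\gamma Y'e^{-c}}{|1+\gamma Y'\xx_\yy(s)/Y|}.
\]
\end{prop}

\begin{proof}
We begin with (ii). Order the steps in any way. Let $p_j$ be the expected polynomial after $j$ steps, $g_j$ the number of steps $\sG$ among them, and $\xi_j(s)=p_j(s/Q)/p_j(s)$. By Lemma \ref{lem:conc} and Cauchy's estimate, $\log(\xx_u/\xi_j)=O((\lambda+\log n)/n)$ on compact subsets of $\HH$, with probability $1-e^{-\lambda}$. In particular $\xi_j$ is close to some $\xx_u$ with mass at least $(1-y)/2$. So the $\xi_j$ map each compact subset of $\HH$ into a fixed compact subset of $\HH$.

By Lemma \ref{lem:step},
\begin{equation}\label{ratio}
\frac{p_{j+1}}{p_j}=\frac{1-\xi_j}{(1-Q^{-M})s}\quad\text{for }\sG,\qquad
\frac{p_{j+1}}{p_j}=\frac{1+bQ^{-M}}{1+b\xi_{j+1}}\quad\text{for }\sB_b .
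\end{equation}
Put $V_j(\xi)=\xi/(1-\xi)$ for $\sG$ and $V_j(\xi)=b\xi/(1+b\xi)$ for $\sB_b$. Dividing \eqref{ratio} at $s/Q$ by \eqref{ratio} at $s$ gives, locally uniformly in $\HH$,
\[
\xi_{j+1}(s)=Q^{g_{j+1}-g_j}\xi_j(s)+hV_j(\xi_j(s))\,s\,\xi_j'(s)+O(h^2).
\]
For $t\in K$ let $\zeta_j=Q^{g_j}\xx_a(t)$, and let $s_j$ be the value of $H^{(n)}(t)$ at the times reached after $j$ steps. By (M1), the $s_j$ stay in a compact subset of $\HH$. Also $s_{j+1}=s_j(1-hV_j(\zeta_j))+O(h^2)$. Hence $e_j=|\xi_j(s_j)-\zeta_j|$ satisfies $e_0=0$ and $e_{j+1}\le(1+Ch)e_j+Ch^2$. Thus $e_j=O(1/n)$, which proves (ii).

The open set $\Omega$ is not empty, because $H_\yy(t)/t$ has a positive limit at infinity. Densities supported in a fixed interval form a weakly compact set. By (ii), there is therefore a density $\rho_\yy$ whose function $\xx_\yy$ satisfies $\xx_\yy\circ H_\yy=Y\xx$ on $\Omega$. This identity determines $\rho_\yy$, and gives continuity in $\yy$. Taking for $\lambda$ a small multiple of $n$ gives (iii) along every convergent sequence of times, hence uniformly. Rows with fewer than $\eps n/2$ particles need no argument.

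Define $\omega(s)=s\,\phi_\yy(\xx_\yy(s)/Y)$ for $s\in\HH$. Then $\omega\circ H_\yy$ is the identity on $\Omega$. By (M1), $\omega$ avoids $[0,\infty)$, so $\xx\circ\omega$ is analytic on $\HH$. It equals $\xx_\yy/Y$ on $H_\yy(\Omega)$, hence everywhere. It follows that $\omega(s)\in\HH$ and $H_\yy(\omega(s))=s$, which proves (i).

Finally $\frac1n\log|p_j(s)|$ converges to the potential, by Lemma \ref{lem:conc}. Summing the logarithms of \eqref{ratio} gives (iv).
\end{proof}

\subsection{The arctic curve}
Say that $\xx$ has a \emph{finite angular derivative} at $t\in\R$ if $\xx$ or $-1/\xx$ has there a real nontangential limit and a finite nontangential derivative. At such a point, $H_y$ and $H_y'$ are understood as nontangential limits. In the strip $\R\times(0,1)$ we define four sets, according to the roots $t$ of $H_y(t)=X$:
\begin{itemize}
\item[$\cL$:] there is a root in $\HH$;
\item[$\cF$:] there is a regular root with $H_y'(t)>0$;
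\item[$\cA$:] there is a regular root with $H_y'(t)=0$;
\item[$\cS$:] there is a singular root, with finite angular derivative, and $H_y'(t)\ge0$.
\end{itemize}
By \eqref{envelope}, $\cA$ is the curve of \cite{DFG}. By the computation in (M2), $\cS$ is a union of initial arcs of geodesics.

\begin{thm}\label{thm:arctic}
For every $\eps>0$ there is $\kappa>0$ such that, for large $n$, with probability at least $1-e^{-\kappa n}$ every row $u^r$, $r<n$, is $\eps$-close to $\rho_{r/n}$. The four sets above partition the strip, $\cL$ and $\cF$ are open, and inside the strip
\[
\partial\cL=\cA\cup\cS .
\]
On $\cL\cup\cF$ the defining root $t$ is unique, and
\[
\rho_y(x)=\tfrac1\pi\arg\xx(t)\qquad\text{if }\xx(t)\ne0,\infty .
\]
Thus $0<\rho_y<1$ on $\cL$, whereas $\rho_y\in\{0,1\}$ almost everywhere outside $\cL$. The map $(x,y)\mapsto t$ is a homeomorphism from $\cL$ onto $\HH$. Every regular $t$ gives exactly one point of $\cA$, except those $t>0$ with $\xx(t)\in\{1,-1/\gamma\}$.
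\end{thm}

The excepted values are the points of tangency with the lower side found in \cite{DFG}. For lozenge tilings at $q=1$, the homeomorphism and the existence of boundary pieces off the analytic curve are due to Duse and Metcalfe \cite{DM1}.

As Belinschi and Bercovici do in free probability \cite{BB}, we use the Denjoy--Wolff theorem \cite{Sha}. It states that a holomorphic self-map $\Phi$ of $\HH$, other than an automorphism, has exactly one point that is either an interior fixed point or a boundary fixed point with angular derivative at most $1$. In the first case $|\Phi'|<1$ there.

\begin{proof}
The first assertion follows from Proposition \ref{prop:LLN}(iii). Fix $(x,y)$ and write $H=H_y$. The function $\Phi=X\phi_y\circ\xx$ maps $\HH$ into itself. It is not an automorphism, by the Schwarz--Pick lemma, because $\phi_y$ has degree two. Since $\Phi(t)=Xt/H(t)$, its nonzero finite fixed points are the nonzero roots of $H=X$, and there
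\[
\Phi'(t)=1-tH'(t)/X .
\]
The point $0$ is also fixed, with $\Phi'(0)=X/H(0)$, and $\infty$ is not fixed.

\emph{The open sets.} At a root in $\HH$ we have $|\Phi'|<1$, so $H'\ne0$. Hence $\cL$ and $\cF$ are open, by the implicit function theorem. In both cases the local inverse of $H$ sends the upper half of a small disc around $X$ into $\Omega$, so it coincides with $\omega$. Thus $\omega$ extends analytically to $X$, with $\omega(X)=t$. This gives the uniqueness of $t$, the relation $\cL\cap\cF=\emptyset$ and the formula for $\rho_y$.

If $(x,y)\notin\cL$, all limit values of $\omega$ at $X$ lie in $\R\cup\{\infty\}$. So do those of $\xx_y$, because $\omega(s)=s\phi_y(\xx_y(s)/Y)$. As $\log\xx_y$ has finite boundary values almost everywhere, $\rho_y\in\{0,1\}$ almost everywhere outside $\cL$. If moreover $(x,y)\notin\overline\cL$, the reflection principle extends $\omega$ and $\xx_y$ to injective meromorphic functions near $X$. The point $t=\omega(X)$ is finite since $H(\infty)=\infty$. Near $t$ we have $\xx=Y^{-1}\xx_y\circ\omega^{-1}$ and $H=\omega^{-1}$, so $(x,y)\in\cF$. Therefore $\cF$ is the complement of $\overline\cL$.

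\emph{The boundary.} At a point of $\cA$, some sector with vertex $t$ lies in $\Omega$. So $t$ is a limit value of $\omega$ at $X$, and $H'(t)=0$. By the above, the point is not in $\cL\cup\cF$.

Let $t_*<0$ be given by $Y\xx(t_*)=1$. On $(-\infty,0]$ the function $H$ is analytic, and it is positive exactly on $(t_*,0]$. Looking at the first and last roots in this interval, we see that three conditions are equivalent: $\max_{[t_*,0]}H\ge X$; there is a root $t\le0$ with $H'(t)\ge0$; and $\Phi$ has a fixed point $t\le0$ with $\Phi'(t)\le1$. For a root $t>0$, the conditions $H'(t)\ge0$ and $\Phi'(t)\le1$ are equivalent. So the Denjoy--Wolff point is regular exactly on $\cF\cup\cA$, and it is interior exactly on $\cL$. It is singular exactly on $\cS$, because $\phi_y$ is locally invertible on $\R\cup\{\infty\}$, so that $\Phi$ and $\xx$ have finite angular derivatives at the same points. This proves the partition and the formula for $\partial\cL$.

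\emph{The parametrizations.} The bounded harmonic function $\arg t-\arg\phi_1(\xx(t))$ vanishes on $(-\infty,0)$ and has upper limits at most $0$ on $(0,\infty)$. It is not identically zero, as $\phi_1\circ\xx$ is not an automorphism. So it is negative. By (M1), each $t\in\HH$ then satisfies $H_y(t)>0$ for exactly one $y\in(0,1)$. The map $\cL\to\HH$ is thus a continuous bijection, and a homeomorphism by invariance of domain.

We have also shown that $H_1$ maps $\HH$ into the lower half-plane. So $H_1'<0$ at regular points where $H_1$ is finite. For a regular $t$ as in the statement, consider the interval of $y\in(0,1)$ on which $0<H_y(t)<\infty$. By (M2), $\partial_t\log H_y$ decreases on it. It starts from $1/t$ if $t>0$, and from $+\infty$ if $t\le0$. It ends at $-\infty$, or at a negative value at $y=1$. Hence it vanishes exactly once.
\end{proof}

\section{Limit shape and arctic curve II: the frozen regions}\label{sec:frozen}

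Theorem \ref{thm:arctic} leaves room for $o(n)$ exceptional paths in $\cF$. We now exclude them. The tool is a contour integral similar to the one-point function of \cite{DFG}, but attached to an arbitrary interval of an arbitrary row.

\subsection{An observable for empty and full intervals}
An \emph{empty interval} of $u$ is a component of $\R\setminus u$. A \emph{full interval} is the open interval between two consecutive holes. Let $\cG=(z_-,z_+)$ be such an interval, and put $\nu=-1$ if it is empty, $\nu=1$ if it is full. For $\theta\in\Z$ and any $\tau_0\in\cG$, define
\begin{align*}
F(\tau)&=\pm\frac{Q^\tau}{P_u(Q^\tau)},&J_\theta&=\frac h{2\pi\ii}\int_{\tau_0-\ii\pi/h}^{\tau_0+\ii\pi/h}F(\tau)Q^{\theta\tau}d\tau&&(\nu=-1),\\
F(\tau)&=\pm\frac{\pi P_u(Q^\tau)}{\sin\pi\tau},&J_\theta&=\frac1{2\pi\ii}\int_{\tau_0+\ii\R}F(\tau)Q^{-\theta\tau}d\tau&&(\nu=1).
\end{align*}
The sign is chosen so that $F>0$ on $\cG$.

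\begin{lemma}\label{lem:J}
We have $J_\theta\ge0$, and $\log F$ is convex on $\cG$. If $\theta$ and $\tau\in\cG$ are $O(n)$, then $J_\theta\le CnF(\tau)Q^{-\nu\theta\tau}$. If moreover $\tau$ minimizes the right side over $\cG$, then $|\tau-z_\pm|\ge1/(C\log n)$ and $J_\theta\ge n^{-C}F(\tau)Q^{-\nu\theta\tau}$.
\end{lemma}

\begin{proof}
For $\nu=-1$, each factor $1/|Q^\tau-Q^{u_i}|$ is a geometric series in $Q^{\pm\tau}$. So $F(\tau)=\int e^{\tau s}\,\mathsf m(ds)$ for a log-concave measure $\mathsf m$ on $h\Z$. For $\nu=1$, $F$ is the product of the functions $(Q^\tau-Q^{u_i})/(\tau-u_i)=Q^{u_i}\int_0^he^{(\tau-u_i)s}ds$ and of a limit of normalized products of factors $1/|\tau-z|$, where $z$ runs over the holes. Each of these factors is the Laplace transform of an exponential density on a half-line. So $F$ has the same form, with $\mathsf m$ a log-concave density on $\R$. By Fourier inversion, $J_\theta$ is the mass, or the density, of $\mathsf m$ at $\nu h\theta$.

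Therefore $J_\theta Q^{\nu\theta\tau}/F(\tau)$ is the mass, or the density, at $\nu h\theta$ of the probability law $e^{\tau s}\mathsf m(ds)/F(\tau)$. For $\nu=-1$ it is at most $1$. For $\nu=1$ it is at most $C/h$, because this is true of one convolution factor.

At a minimizer, the mean $(\log F)'(\tau)$ of this law is $\nu h\theta=O(1)$. If $z$ is the endpoint nearest to $\tau$, then
\[
(\log F)'=-\frac1{\tau-z}+O(\log n),\qquad(\log F)''=\frac1{(\tau-z)^2}+O(1).
\]
This gives the bound on $|\tau-z|$ and shows that the variance is $O(\log^2n)$. The entropy of the law is then at most $C\log n$. By Jensen's inequality, a log-concave law has mass or density at least $e^{-\text{entropy}}$ at its mean.
\end{proof}

Suppose that $\cG$ has length at least $10$. After a step $u\to u'$ we select an interval $\cG'$ of $u'$, of the same kind. We put $\theta'=\theta-1$ for $\sG$ and $\theta'=\theta$ for $\sB_b$, and we write $J'$ for the observable of $(u',\cG',\theta')$.

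\begin{lemma}\label{lem:super}
We have $\E J'\le\Theta J_\theta$, with $\cG'$ and $\Theta$ as follows, provided the endpoint used is finite.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{case}&\cG'\text{ contains}&\Theta\\\hline
\text{empty},\ \sB_b&(z_-+2,z_+-2)&(1+bQ^{-\theta})/(1+bQ^{1-M})\\
\text{empty},\ \sG,\ \theta\ge1&z_-+\frac12&(1-Q^{1-M})/(1-Q^{-\theta})\\
\text{empty},\ \sG,\ \theta\le-1&z_++\frac12&(1-Q^{1-M})/(Q^{-\theta}-1)\\
\text{full},\ \sG&(z_-+2,z_+-2)&(1+Q^{-\theta})/(1-Q^{-M})\\
\text{full},\ \sB_b,\ bQ^{-\theta}<1&z_+-\frac12&(1+bQ^{-M})/(1-bQ^{-\theta})\\
\text{full},\ \sB_b,\ bQ^{-\theta}>1&z_--\frac12&(1+bQ^{-M})/(bQ^{-\theta}-1)
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\cG$ be empty, with $k$ particles to its right. In the variable $t=Q^\tau$, $J_\theta$ is the integral of $(-1)^kt^\theta/(2\pi\ii P_u(t))$ over a circle. Hence
\[
J_\theta=(-1)^k\sum_{z\le z_-}R_u(z)Q^{\theta z}\quad(\theta\ge0),\qquad
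J_\theta=(-1)^{k+1}\sum_{z\ge z_+}R_u(z)Q^{\theta z}\quad(\theta\le0).
\]
The first line of the table follows from \eqref{stepB}. In the second and third lines, $\cG'$ has $k$ and $k-1$ particles to its right. Insert \eqref{stepG}, use $\sum_zR_u(z)=0$ and sum the geometric series. This gives
\[
\E J'=\Theta\,(J_\theta-Q^{\theta z_-}J_0)\qquad\text{and}\qquad\E J'=\Theta\,(J_\theta-Q^{\theta z_+}J_0)
\]
respectively, and $J_0\ge0$.

Let $\cG$ be full. A step $\sG$ preserves the number of particles to the right of a point in the middle of $\cG$. So the sign in $F$ does not change, and \eqref{stepG} gives the fourth line. For $\sB_b$, let $S(\tau_0)$ be the integral defining $J_\theta$, with the same sign but with $\E P_{u'}$ in place of $P_u$. By \eqref{stepB},
\[
(1+bQ^{-M})J_\theta=S(\tau_0)-bQ^{-\theta}S(\tau_0-1)
\]
for half-integers $\tau_0\in\cG$. No particle crosses $z_+-\frac12$ or $z_--\frac12$ during the step. So for every $u'$ the integrand built from $P_{u'}$ is positive on $(z_+-1,z_+)$ and negative on $(z_--1,z_-)$. Its residues at $z_+-1$ and at $z_-$ are therefore nonnegative. Hence $S(\tau_0)\ge S(\tau_0-1)$ both for $\tau_0=z_+-\frac12$ and for $\tau_0=z_-+\frac12$. With the first choice $S(\tau_0)=\E J'$, which gives the fifth line. With the second $S(\tau_0-1)=-\E J'$, which gives the sixth.
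\end{proof}

\subsection{Freezing along the geodesics}
Let $\yy$ run over a closed segment of one of two types. Either it lies in $\{(y,y):0\le y<1\}$ and the chain alternates $\sG$ and $\sB$, or it lies in $\{(0,y'):0\le y'\le1\}$ and the chain uses only $\sB$.

\begin{prop}\label{prop:tube}
Let $t$ be regular, with $\zeta=\xx(t)\ne0,\infty$. Assume that $0<H_\yy(t)<\infty$ and $H'_\yy(t)>0$ along the segment, and put $x(\yy)=\frac1c\log H_\yy(t)$. Assume that at the initial time all sites within $\delta_0n$ of $nx(\yy)$ are surely holes (if $\zeta>0$) or particles (if $\zeta<0$), for some $\delta_0>0$.

Start from the interval containing these sites. Follow it by the rule of Lemma \ref{lem:super}, with $\theta=\lfloor-h^{-1}\log|\zeta|\rfloor-g$ after $g$ steps $\sG$. Then there are $\delta,\kappa>0$ such that, for large $n$, with probability at least $1-e^{-\kappa n}$ it contains the window $[nx(\yy)-\delta n,nx(\yy)+\delta n]$ at all times.
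\end{prop}

\begin{proof}
We have $Q^{-\theta}=|Y\zeta|+O(1/n)$. The quantities $1-Y\zeta$ and $1+\gamma Y'\zeta$ that enter the steps performed do not vanish along the segment. So the same lines of the table are used throughout.

As in the proof of Theorem \ref{thm:arctic}, $\omega$ extends analytically to $H_\yy(t)$, and $\xx_\yy$ equals $Y\zeta$ there. Let $\mathcal J_\yy$ be the largest closed interval around $x(\yy)$ on which $\rho_\yy$ is almost everywhere $0$ (if $\zeta>0$) or $1$ (if $\zeta<0$). On it consider
\[
W_\yy(x)=\nu\big(U_\yy(e^{cx})+x\log|Y\zeta|\big),\qquad W_\yy'(x)=\nu\log\big|Y\zeta/\xx_\yy(e^{cx})\big| .
\]
As $\xx_\yy$ is real and increasing there, $W_\yy$ is strictly convex. Its minimum $\Lambda(\yy)$ is attained at $x(\yy)$. Proposition \ref{prop:LLN}(iv) extends by continuity to real points near $H_\yy(t)$, and gives
\[
\partial_y\Lambda=\nu\log\frac{|1-Y\zeta|}{1-Ye^{-c}},\qquad\partial_{y'}\Lambda=\nu\log\frac{1+\gamma Y'e^{-c}}{|1+\gamma Y'\zeta|}.
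\]
Up to $O(1/n)$, these are the values of $\log\Theta$ for $\sG$ and $\sB$. So the product of the factors $\Theta$ between the initial time $\yy_0$ and $\yy$ is $\exp(n\Lambda(\yy)-n\Lambda(\yy_0)+O(1))$.

Choose $t^-<t<t^+$ so close to $t$ that the hypotheses hold on $[t^-,t^+]$, with the same initial interval and the same lines of the table. Mark the corresponding objects by $\pm$. Choose $\delta<\delta_0$ such that $x^-+2\delta<x<x^+-2\delta$ along the segment. Stop the chain as soon as the interval fails to contain the window, or the configuration fails to be $\eps$-close to $\rho_\yy$. For small $\eps$ the rule never uses an infinite endpoint before that time, because on the positive axis $\xx_u>1$ to the left of all particles and $\xx_u<1$ to their right.

By Lemma \ref{lem:super}, the two stopped processes $J_{\theta^\pm}/\prod\Theta^\pm$ are nonnegative supermartingales. By the maximal inequality and Proposition \ref{prop:LLN}(iii), the following holds outside an exponentially unlikely event: both processes stay below $e^{\eps n}$ times their initial values, and all configurations are $\eps$-close to their limits. We claim that, if $\eps$ is small and $n$ is large, the chain is then never stopped.

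Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\eps\to0$. We may assume that the stopping time tends to some $\yy$, and that the interval at that time, divided by $n$, tends to a closed interval $\cG_\infty$. The interval of the preceding step contains the window and is within distance $1$ of the last one. Hence $\cG_\infty\subset\mathcal J_\yy$.

Particles occupy distinct sites, so the logarithm is uniformly integrable against their empirical measures. It follows that
\[
\tfrac1n\log\big(F(\tau)Q^{-\nu\theta^\pm\tau}\big)=W^\pm_\yy(\tau/n)+o(1)
\]
for $\tau=O(n)$ at distance at least $1/(C\log n)$ from the endpoints, and likewise at the initial time. In an unbounded interval, convexity shows that the minimum is attained at a point $O(n)$. Use the upper bound of Lemma \ref{lem:J} at the initial time and the lower bound at the stopping time. We obtain
\[
\min_{\cG_\infty}W_\yy^\pm\le\liminf\tfrac1n\log J_{\theta^\pm}\le\Lambda^\pm(\yy).
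\]
By strict convexity, both $x^-(\yy)$ and $x^+(\yy)$ belong to $\cG_\infty$. So the interval does contain the window for large $n$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm:frozen}
Let $K\subset\cF\cap\{0<x<\mu\}$ be a compact set on which the root $t$ is clean. There is $\kappa>0$ such that, for large $n$, with probability at least $1-e^{-\kappa n}$ every lattice point $(nx,ny)\in nK$ carries
\[
\begin{array}{ll@{\qquad}ll}
\text{no path}&\text{if }0<Y\xx(t)<1,&\text{a horizontal step}&\text{if }Y\xx(t)>1,\\
\text{a vertical step}&\text{if }-1/\gamma<Y\xx(t)<0,&\text{a diagonal step}&\text{if }Y\xx(t)<-1/\gamma .
\end{array}
\]
\end{thm}

\begin{proof}
By compactness it suffices to treat a neighbourhood of one point $(x,y)$, with root $t$. We apply Proposition \ref{prop:tube} up to a time slightly beyond $y$. If $t>0$ we start at time $0$. If $t\le0$ we start at a time $y_1<y$ with $0<H_{y_1}(t)<1$, when the window lies in the negative half-line and is surely empty. The other hypotheses hold by (M2).

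It remains to read the table. If $0<Y\zeta<1$, the new interval contains both $z_-+\frac12$ and the window. So the path arriving at $z_+$, if there is one, leaves the row before it meets the window. If $Y\zeta>1$, the new interval contains $z_++\frac12$ and the window, so that path runs through the window horizontally. Inside a full interval there are no horizontal steps. If $\gamma|Y\zeta|<1$, all sites from the window to $z_+-1$ are occupied after the step $\sB$, so none of these particles has moved. If $\gamma|Y\zeta|>1$, all sites from $z_-$ to the window are occupied after it, so all have moved.
\end{proof}

\section{Fluctuations of the arctic curve}\label{sec:fluct}

\subsection{A correlation kernel}
By Lemma \ref{lem:step}, a row $u^r$ can be produced by first doing all the steps $\sB$, which gives $w=u^{0,r}$, and then $r$ steps $\sG$. The second stage is a $q$-weighted Gelfand--Tsetlin pattern, whose kernel was computed by Petrov \cite{Pet}. We derive the form we need. Put
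\[
A_z(s)=\frac{P_w(s)}{\prod_{i=0}^r(s-Q^{z-i})},\qquad\tilde A_z(s)=\frac{P_w(s)}{\prod_{i=1}^{r-1}(s-Q^{z-i})} .
\]

\begin{lemma}\label{lem:kernel}
Given $w$, the configuration after $r$ steps $\sG$ is determinantal with kernel
\begin{equation}\label{kernel}
K(z,z')=\frac{(1-Q^{-r})Q^{z'}}{(2\pi\ii)^2}\oint_{\Gamma'}\oint_\Gamma\frac{A_z(s)}{\tilde A_{z'}(s')}\,\frac{ds\,ds'}{s-s'} .
\end{equation}
Here $\Gamma'$ surrounds exactly those zeros of $\tilde A_{z'}$ that are at least $Q^{z'}$, and $\Gamma$ is a large circle. One may instead let $\Gamma'$ surround the other zeros, with negative orientation.
\end{lemma}

\begin{proof}
Write $\cD=\cD_\sG$ and $\Sigma f(z)=\sum_{z'\le z}Q^{z'}f(z')$. Let $\varphi$ have finite support and let $e_k(z)=(\cD^rt^k)(Q^z)$ for $r\le k\le n$. Applying \eqref{detG} $r$ times to the functions $(1+\varphi)e_k$ gives
\[
\E\prod_i(1+\varphi(u_i))=\big\langle1,\dots,Q^{(r-1)z},\ \big(Q^{kz}+\Sigma^r(\varphi e_k)\big)_{r\le k\le n}\big\rangle_w .
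\]
Let $If$ be the polynomial of degree at most $n$ with $If(Q^z)=f(z)$ on $w$. Replacing each function by its interpolation polynomial turns the right side into $\det(1+\varphi K)$, where $K(z,z')=(\cD^rI\Sigma^r\delta_{z'})(Q^z)$. By induction on $r$, and by the formula for divided differences,
\begin{align*}
\Sigma^r\delta_{z'}(z)&=1_{z\ge z'}\,Q^{z'}\prod_{i=1}^{r-1}\frac{Q^z-Q^{z'-i}}{1-Q^{-i}},\\
\cD^rf(Q^z)&=\prod_{i=1}^r(1-Q^{-i})\ \frac1{2\pi\ii}\oint_\Gamma\frac{f(s)\,ds}{\prod_{i=0}^r(s-Q^{z-i})}.
\end{align*}
Lagrange's formula for $I$ now gives \eqref{kernel}. If $\Gamma'$ surrounded all the zeros, we would get $\cD^r$ of a polynomial of degree $r-1$, which is $0$.
\end{proof}

\subsection{A single row}
Fix a point $(x_0,y_0)\in\cA$ with a clean root $t_0$. In this section $X,Y$ refer to this point, $\zeta=\xx(t_0)$, and $\xx'$, $H''$, $H'''$ are the derivatives of $\xx$ and $H_{y_0}$ at $t_0$. The \emph{walkers} of a row are its particles if $\zeta>0$, and its holes if $\zeta<0$.

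The Airy and Pearcey \cite{TW} point processes are determinantal, with kernels
\begin{equation}\label{limkernel}
\frac1{(2\pi\ii)^2}\iint\frac{e^{f(Z)-\xi Z}}{e^{f(Z')-\xi'Z'}}\,\frac{dZ\,dZ'}{Z-Z'} .
\end{equation}
For the first, $f=Z^3/3$, and $Z$, $Z'$ run upwards along $1+e^{\pm\ii\pi/3}\R_+$ and $-1+e^{\pm2\ii\pi/3}\R_+$. For the second, with parameter $\vartheta$, $f=-Z^4/4+\vartheta Z^2/2$. Then $Z$ runs upwards along $\ii\R$, while $Z'$ runs downwards along $1+e^{\pm\ii\pi/4}\R_+$ and upwards along $-1+e^{\pm3\ii\pi/4}\R_+$.

\begin{thm}\label{thm:row}
Let $r/n\to y_0$, write $H_n=H^{(n)}_{r/n}$, and let $\delta>0$ be small.

{\rm(a)} Suppose $H''\ne0$. Let $t_n\to t_0$ solve $H_n'(t_n)=0$, let $x_n(r/n)=\frac1c\log H_n(t_n)$, and define the real number $\sigma$ by
\[
\sigma^3=\frac{\zeta^2H''}{2cX\xx'^2}.
\]
List the walkers of $u^r$ within $\delta n$ of $nx_0$ so that $\sigma z_1(r)>\sigma z_2(r)>\cdots$. For each $k$, the variables $(z_i(r)-nx_n(r/n))/(\sigma n^{1/3})$, $i\le k$, converge jointly in law to the $k$ largest points of the Airy point process. The first has the GUE Tracy--Widom law in the limit.

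{\rm(b)} Suppose $H''=0$. Then $H'''<0$. Let $t_n\to t_0$ solve $H_n''(t_n)=0$, let $x_n=\frac1c\log H_n(t_n)$, and assume that $\sqrt n\,H_n'(t_n)\to\varpi\in\R$. Define $\sigma>0$ and $\vartheta$ by
\[
\sigma^4=\frac{|\zeta^3H'''|}{6cX\xx'^3},\qquad\vartheta=\frac{\varpi|\zeta|}{cX\sigma^2\xx'} .
\]
Under $z\mapsto(z-nx_n)/(\sigma n^{1/4})$, the walkers of $u^r$ converge in law to the Pearcey point process with parameter $\vartheta$.
\end{thm}

\begin{proof}
Let $d-1\ge2$ be the order of the zero of $H_{y_0}-X$ at $t_0$. We shall see that $d\le4$.

\emph{Step 1: the configuration $w$.} Let $s_0=H_{0,y_0}(t_0)$ and $\ell=H_{0,y_0}'(t_0)$. If $t_0>0$, then (M2) shows that $\ell>0$ and that Proposition \ref{prop:tube} applies to the steps $\sB$. If $t_0\le0$, then $s_0\le0$, and $\ell>0$ by direct differentiation. In both cases there is a disc $O$ around $s_0$ which, with probability tending to $1$, contains no $Q^z$ with $z$ a walker of $w$.

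On this event $\xx_w\circ H^{(n)}_{0,r/n}-\xx_a$ is analytic and uniformly bounded on a small disc around $t_0$. The upper half of that disc lies in the set $\Omega$ of time $(0,y_0)$. By Proposition \ref{prop:LLN}(ii), with probability at least $1-1/n$ the function is $O(n^{-1}\log n)$ on the boundary circle, outside two arbitrarily short fixed arcs around its real points. The two-constants theorem gives, on a smaller disc,
\begin{equation}\label{sharp}
\xx_w\circ H^{(n)}_{0,r/n}=\xx_a+O(n^{-7/8}).
\end{equation}
It is therefore enough to treat deterministic sequences $w$ that have these properties and converge to $\rho_{0,y_0}$.

\emph{Step 2: the critical point.} Put $\psi(s)=(s-X/Y)/(s-X)$ and $\chi=\psi'(s_0)/\psi(s_0)$. The equation $H_{y_0}(t_0)=X$ gives $\psi(s_0)=1/(Y\zeta)$. Cut the real line into
\[
\mathsf L=(-\infty,X/Y),\qquad\mathsf I=(X/Y,X),\qquad\mathsf R=(X,\infty).
\]
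Then $s_0\in\mathsf L\cup\mathsf R$ if $\zeta>0$, and $s_0\in\mathsf I$ if $\zeta<0$. After shrinking $O$, the functions $A_z$ with $|z-nx_0|\le\delta n$ have neither zeros nor poles in $O$. In the case $\zeta<0$ this is because the zeros and poles cancel.

For $z_*/n\to x_0$, the function $S_n=\frac1n\log(A_{z_*}/A_{z_*}(s_0))$ converges in $O$ to an analytic function $S$ with real part
\[
V(s)=\int\log\Big|\frac{s-e^{cx}}{s_0-e^{cx}}\Big|\,\big(\rho_{0,y_0}(x)-1_{[x_0-y_0,x_0]}(x)\big)\,dx .
\]
Computing $A_{z_*}(s/Q)/A_{z_*}(s)$ gives
\[
-csS_n'(s)=\log\frac{\xx_w(s)(Q^rs-Q^{z_*})}{s-Q^{z_*}}+O(1/n).
\]
The argument of the logarithm is $1+(1-\xx_w)(Q^{z_*}-\mathcal X)/(s-Q^{z_*})$, where $\mathcal X=s(1-Q^r\xx_w)/(1-\xx_w)$. By \eqref{sharp}, we may replace $\mathcal X$ by $\mathcal X_n=H_n\circ(H^{(n)}_{0,r/n})^{-1}$. Thus, near $s_0$,
\begin{equation}\label{Sprime}
S_n'(s)=E_n(s)\big(\mathcal X_n(s)-Q^{z_*}\big)+O(n^{-7/8}),
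\end{equation}
where the analytic functions $E_n$ converge to a limit with
\[
E(s_0)=\frac{1-Y\zeta}{cX(s_0-X)}=-\frac\chi{cX}\ne0 .
\]
When $s_0=0$, the division by $s$ is justified by the maximum principle. So $S$ vanishes to order exactly $d$ at $s_0$. The vanishing of $(sS')'$ there gives $\chi\ell=-\xx'/\zeta$.

\emph{Step 3: the contours.} The function $V$ is continuous, symmetric under conjugation, and tends to $+\infty$ at infinity. It is harmonic in $O$, subharmonic off $\overline{\mathsf I}$, and superharmonic off $\overline{\mathsf L\cup\mathsf R}$. By the maximum principle, each component of $\{V<0\}$ meets $\mathsf L\cup\mathsf R$. Likewise each component of $\{V>0\}$ meets $\mathsf I$ or is unbounded.

At $s_0$ there are $d+1$ sectors that meet $\HH$, centred on the directions $e^{\ii j\pi/d}$, $0\le j\le d$. The sign of $V$ alternates between them. From each we draw a simple path in $\HH$, initially straight, along which $V$ keeps its sign. It ends in $\mathsf L\cup\mathsf R$ if $V<0$, and in $\mathsf I\cup\{\infty\}$ if $V>0$. Consecutive paths meet only at $s_0$. So all the paths are disjoint, and their endpoints are ordered along the circle $\R\cup\{\infty\}$ cut at $s_0$.

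The cut circle consists of five pieces of alternating type. Hence $d\le4$. Moreover, three consecutive paths end in the three sets among $\mathsf L,\mathsf I,\mathsf R,\{\infty\}$ that do not contain $s_0$, and these three include all the paths with $0<j<d$. If $d=4$, the two real directions have the type of the piece containing $s_0$. So $S^{(4)}(s_0)$ has the sign of $-\zeta$, and \eqref{Sprime} gives $H'''<0$.

Join each of the three paths to its conjugate to form a loop. The one going to infinity is closed along a large circle, on the left if $s_0\in\mathsf L$ and on the right otherwise. Let $s_n=H^{(n)}_{0,r/n}(t_n)$. We let the loops with $0<j<d$ cross the real axis at distinct points, within $O(n^{-1/d})$ of $s_n$, as in \eqref{limkernel}. For $d=3$, the remaining loop crosses it at a small fixed distance from $s_0$. Let the loops with $V<0$ form $\Gamma$, and those with $V>0$ form $\Gamma'$. For small $\delta$, $\Gamma$ surrounds all the poles of $A_z$, and $\Gamma'$ is admissible in Lemma \ref{lem:kernel}, in the second form if $s_0\in\mathsf L$.

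Replacing the large circle by this $\Gamma$ subtracts from \eqref{kernel} the integral of $(1-Q^{-r})Q^{z'}A_z/(2\pi\ii\tilde A_{z'})$ over the part of $\Gamma'$ outside $\Gamma$. This rational function has poles only near $X$ and near $X/Y$. Those near $X$ contribute $(\cD^r\Sigma^r\delta_{z'})(z)=\delta_{zz'}$. If $\zeta>0$, the part outside $\Gamma$ surrounds neither point. If $\zeta<0$, it surrounds $X$ only. So in both cases the new double integral is, up to sign, the correlation kernel of the walkers, namely $K$ or $1-K$.

\emph{Step 4: the limit.} Take $z_*=\lfloor nx_n\rfloor$, and put
\[
z=z_*+\sigma n^{1/d}\xi,\qquad s=s_n-\frac{Z}{\chi\sigma n^{1/d}},
\]
and similarly for $z',s'$. We have $A_z/A_{z-1}=(s-Q^{z-1-r})/(s-Q^z)$, which is close to $\psi(s)$. Together with \eqref{Sprime} and $\chi\ell=-\xx'/\zeta$, this gives $A_z(s)/A_z(s_n)\to e^{f(Z)-\xi Z}$. The leading term of $f$ is
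\[
\frac{H^{(d-1)}_{y_0}(t_0)}{d!\,cX\sigma^d}\Big(\frac\zeta{\xx'}\Big)^{d-1}Z^d .
\]
The error in \eqref{Sprime} contributes $O(n^{1/8-1/d})=o(1)$. Thus $f=Z^3/3$ in case (a), and $f=\operatorname{sgn}(\zeta)(-Z^4/4+\vartheta Z^2/2)$ in case (b). Also $(1-Q^{-r})Q^{z'}A_{z'}/\tilde A_{z'}\to-\chi$.

On the straight parts of the contours, Taylor's formula bounds the factors in $s$ and $s'$ by $Ce^{-|Z|^d/C}$ and $Ce^{-|Z'|^d/C}$, for bounded $\xi,\xi'$. On the rest of $\Gamma$ we have $\frac1n\log|A_z(s)/A_z(s_n)|\le V(s)+O(\delta)+o(1)$, since $\Gamma$ stays away from the poles. The reverse bound holds on the rest of $\Gamma'$, which stays away from the zeros. For small $\delta$ these parts are exponentially negligible.

So the kernel of the walkers, multiplied by $|\sigma|n^{1/d}A_{z'}(s_n)/A_z(s_n)$, converges locally uniformly to \eqref{limkernel} up to sign. In case (b) with $\zeta<0$ one gets its transpose, after $(Z,Z')\to(-Z',-Z)$. The sign is $+$, because the diagonal is nonnegative. This proves (b).

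In case (a), $\operatorname{Re}Z\ge\max(1,|Z|/2)$ and $-\operatorname{Re}Z'\ge\max(1,|Z'|/2)$ on the straight parts. The formula for $A_z/A_{z-1}$ then bounds the rescaled kernel by $C_Le^{-(\xi+\xi')/4}$, for all $\xi,\xi'\ge-L$ in the window of size $\delta n$. By Hadamard's inequality the Fredholm expansions on these half-lines converge, which proves (a).
\end{proof}

\subsection{The Airy line ensemble}
Let $\mathfrak A=(\mathfrak A_1>\mathfrak A_2>\cdots)$ be the stationary Airy line ensemble \cite{CH}. The curves $\mathfrak A_i(\eta)-\eta^2$ have the Brownian Gibbs property with variance $2$. This means that finitely many of them on a bounded interval are, given everything else, Brownian bridges conditioned not to intersect each other or their neighbours.

We use the following case of the main theorem of Aggarwal and Huang \cite{AH}. Suppose that continuous curves $\cP_1>\cP_2>\cdots$ on $\R$ have this Gibbs property, and that the variables $\cP_1(\eta)+\eta^2$, $\eta\in\R$, are tight. Then $\cP$ has the law of $(\mathfrak A_i(\eta)-\eta^2+\mathfrak l\eta+\mathfrak c)_i$, for a random pair $(\mathfrak l,\mathfrak c)$ independent of $\mathfrak A$.

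\begin{thm}\label{thm:ALE}
In the situation of Theorem \ref{thm:row}(a), put
\[
D=|Y\zeta|\Big(\frac1{(1-Y\zeta)^2}+\frac\gamma{(1+\gamma Y\zeta)^2}\Big),\qquad r=\lfloor ny_0\rfloor+\frac{2\sigma^2}{D}\,n^{2/3}\eta .
\]
For each $k$, the linearly interpolated functions
\[
\eta\longmapsto\frac{z_i(r)-nx_n(r/n)}{\sigma n^{1/3}},\qquad1\le i\le k,
\]
converge jointly in law to $\mathfrak A_1,\dots,\mathfrak A_k$, uniformly on compact sets.
\end{thm}

\begin{proof}
The tightness argument adapts ideas of \cite{CH,DNV}.

\emph{Step 1: resampling.} The points at distance between $\delta$ and $2\delta$ from $(x_0,y_0)$, on the side given by the sign of $\sigma$, lie in $\cF$ and have clean roots near $t_0$. We condition on the event that the corresponding strip is frozen in all rows within $n^{3/4}$ of $ny_0$. By Theorem \ref{thm:frozen} its probability tends to $1$. We number the walkers of $u^r$ and $v^r$ starting from this strip.

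Let $u,v,u'$ be the positions of one walker in $u^r,v^r,u^{r+1}$. The constraints of Section \ref{sec:model} and the pattern in the strip allow the following moves. For a particle, $v-u'\in\{0,1\}$, and $u-v\ge0$ or $u-v\le-1$ according as $Y\zeta<1$ or $Y\zeta>1$. For a hole, $v-u\in\{0,1\}$, and $u'-v\ge0$ or $u'-v\le-1$ according as $\gamma|Y\zeta|<1$ or $\gamma|Y\zeta|>1$. The only other constraints are that consecutive walkers interlace and that the first avoids the strip.

Let $t_n$ be the critical point for the row $\lfloor ny_0\rfloor$, and let $\zeta_r=Q^r|\xx_a(t_n)|$. For fixed endpoints, the contribution of a walker to \eqref{weight} is proportional to
\[
\prod_r\big(\zeta_r^{\,u-v}(\beta\zeta_{r+1})^{v-u'}\big)^{\pm1},
\]
with $+$ for particles and $-$ for holes. So, given everything else, the first $k$ walkers between two times are independent bridges conditioned on the constraints. The underlying walk has independent geometric and Bernoulli increments, whose parameters converge uniformly. Its variance per row tends to $D$. Its mean trajectory is $n\,G(t_n,r/n)+O(1)$, where $G(t,y)=\frac1c\log H_y^{(n)}(t)$.

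Let $\cP^n_i(\eta)$ be the displacement of the $i$-th walker from this trajectory, divided by $\sigma n^{1/3}$ and interpolated through both $u^r$ and $v^r$. By the invariance principle and the local limit theorem, the free bridges converge in this scaling to Brownian bridges of variance $2$. The strip recedes to infinity. At $(t_n,y_0)$ we have $G_{ty}\to-D\xx'/|\zeta|$ and $G_{tt}\to2\sigma^3\xx'^2/\zeta^2$. Hence
\[
x_n(y)-G(t_n,y)=-\Big(\frac{D^2}{4\sigma^3}+o(1)\Big)\Big(y-\frac{\lfloor ny_0\rfloor}n\Big)^2
\]
for $y\to y_0$. The functions in the statement are therefore $\cP_i^n(\eta)+\eta^2+o(1)$ at integer rows. By Theorem \ref{thm:row}, for each fixed $\eta$ they converge in law to the Airy point process.

\emph{Step 2: tightness.} All constraints bound a difference of two coordinates or a single coordinate, and the weight is the exponential of a linear form. By Holley's inequality \cite{Hol}, the conditional law of $\cP_1^n,\dots,\cP_k^n$ decreases stochastically if we lower their endpoints and remove the curve $\cP^n_{k+1}$. This also holds if the left end of the time interval is a first hitting time, by summing over its possible values. Fix $T>0$.

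First, $\sup_{[-T,T]}\cP_1^n$ is tight. Indeed, suppose that $\cP_1^n$ exceeds $L'$ in $[-T,T]$ and that $\cP_1^n(T+2)\ge-L$. Compare it with one bridge from the hitting time on. With conditional probability at least $1/3$ we get $\cP_1^n(T+1)\ge L'/(2T+2)-L$, which is unlikely for large $L'$.

Second, there are no sudden drops. Suppose that $\cP^n_k(\eta_1)\ge p$ with $|p|\le L$ and $|\eta_1|\le T+1$, and that $\cP_k^n(T+2)\ge-L$. Lower the endpoints of the $k$ curves to distinct points within $\eps/2$ below $p$ and below $-L$. The lowered curves converge to nonintersecting Brownian bridges. Hence $\cP^n_k\ge p-\eps$ on $[\eta_1,\eta_1+\delta']$, with conditional probability tending to $1$ as $n\to\infty$ and then $\delta'\to0$.

Third, there are no sudden rises near a fixed $\eta$. In the same double limit, the variable $\arctan\cP_k^n(\eta+\delta')-\arctan\cP_k^n(\eta)$ has mean tending to $0$, by Step 1. Its negative part tends to $0$, by the second point. So it tends to $0$ in probability. Now apply the second point at the first time in $[\eta,\eta+\delta']$ at which $\cP_k^n$ exceeds $\cP^n_k(\eta)+3\eps$. Such a time would make $\cP^n_k(\eta+\delta')\ge\cP_k^n(\eta)+2\eps$ likely, so the probability that it exists tends to $0$. The same argument works to the left of $\eta$.

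Consequently, with probability close to $1$, the values of $\cP^n_1,\dots,\cP^n_{k+1}$ at $\pm T$ are bounded and separated by some $\eps$. Moreover $\cP_{k+1}^n$ is bounded above on $[-T,T]$ and rises by less than $\eps/2$ near $\pm T$. For such data, $k$ free bridges satisfy the constraints with probability bounded below. So the conditional law of the first $k$ curves has a bounded density with respect to that of free bridges, and the curves are tight.

\emph{Step 3: identification.} Brownian bridges almost surely do not touch each other, or a given continuous curve starting and ending strictly below them, without crossing. So the resampling property passes to any subsequential limit $\cP$, which is strictly ordered and has the Brownian Gibbs property. For every $\eta$, $\cP_1(\eta)+\eta^2$ has the Tracy--Widom law. The theorem of Aggarwal and Huang therefore applies. The independent variable $\mathfrak l\eta+\mathfrak c$ leaves this law unchanged, so its characteristic function is $1$ near $0$. Hence $\mathfrak l=\mathfrak c=0$.
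\end{proof}

\begin{remark}\label{rem:center}
Let $a_i=\lfloor n\alpha(i/n)\rfloor$ as in \cite{DFG}. Then $a$ is $O(1/n)$-close to $\rho_0$, and integration by parts gives $\xx_a=\xx+O(1/n)$ near clean points. So in Theorems \ref{thm:row}(a) and \ref{thm:ALE} one may replace $x_n(y)$ by the abscissa at height $y$ of the curve of \cite{DFG} itself.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{When the predicted curve is complete}
Suppose that $\eps\le\rho_0\le1-\eps$ on one side of $\frac1c\log t$. Approach $t$ from that side along a ray at a small angle $\varphi$. The Poisson formula keeps $\arg\xx$ in $[\pi\eps/2,\pi-\pi\eps/2]$. A finite angular derivative would force $\arg\xx$ to tend to $0$, $\pi$, $\varphi$ or $\pi-\varphi$. So $t$ does not contribute to $\cS$.

Hence $\cS=\emptyset$ whenever $\alpha$ has finitely many $C^1$ pieces, possibly separated by jumps, with $\alpha'\equiv1$ or $1<\alpha'<\infty$ on each closed piece. This covers the generic, freezing and fully frozen distributions of \cite[Section 6]{DFG}. For them the predicted curve is the whole arctic curve.

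As a check on the constants, take the Aztec diamond with $\gamma=1$ and let $\qq\to1$ formally. At $x_0=y_0=\frac12+\frac1{2\sqrt2}$ one finds $\zeta=\sqrt2-1$ and $\sigma=2^{-5/6}$, which is Johansson's constant \cite{Joh}.

\subsection{When it is not}
Take $\alpha(s)=6-6(1-s)^{1/3}$, so that $\rho_0(x)=(6-x)^2/72$ on $[0,6]$. The point $t_1=e^{6c}$ is singular. As $t\downarrow t_1$, $\xx(t)$ tends to a limit in $(0,1)$ and $\xx'(t)$ has a finite limit. So the corresponding arc of $\cA$ stops at a positive height. The arctic curve continues along the geodesic $X=H_y(t_1)$ down to the corner $(6,0)$. This arc of $\cS$ separates the liquid region from the region without paths. The parametric formula of \cite{DFG} gives only its upper endpoint.

\subsection{A stray path}
Add one starting point inside an interval that has none, at a position where $\xx(t)\neq1$. This does not change $\rho_0$, but $t$ is no longer clean. Apply Proposition \ref{prop:tube} to two clean parameters just on either side of $t$. Both intervals are followed by the same rule, so exactly one particle stays between them. The added path thus follows the geodesic $X=H_y(t)$ through $\cF$ up to the arctic curve. In particular, Theorem \ref{thm:frozen} fails without the hypothesis that $t$ is clean.

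\section{Discussion and Conclusion}\label{sec:disc}

\subsection{Summary and comparison with known results}
We have proved that the curve of \cite[Theorem 5.4]{DFG} is part of the arctic curve for every regular value of the parameter, and that the rest of the arctic curve is $\cS$. By Remark \ref{rem:center}, the predicted curve locates the interface to within its random fluctuations, which are of order $n^{1/3}$. No tangency assumption was used. The geodesics of the Tangent Method appear instead as the curves along which $\xx_y/Y$ is conserved.

The results of \cite{BK} concern $q=1$, and describe the limit shape and its Gaussian fluctuations rather than the extreme paths. The edge results of \cite{Pet,DM2} concern $\gamma=0$ and $q=1$. The discrete-time theorem of \cite{HXX} treats the outermost edge of chains in which each particle moves by at most one site, and covers several weighted lozenge models. In our chain Bernoulli steps alternate with unbounded jumps, and the results include the inner arcs and their cusps.

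\subsection{What remains open}
Like the theorem of \cite{DFG}, our statements exclude $\qq=1$. We have not determined the fluctuations along $\cS$, at the points of $\cA$ where $\xx(t)\in\{0,\infty\}$, or where the curve touches the upper and lower sides. At a cusp we have treated one row at a time, and not the joint law of several rows.

\end{document}
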